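# A priority-free proof of the Csima–Rossegger theorem on categoricity spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csima and Rossegger proved that if every path through an ill-founded computable tree computes $\emptyset''$, then the degrees computing a path form the categoricity spectrum of a structure of computable dimension 2. The structure is rigid when the path is unique. Their proof extends an infinite-injury construction of Turetsky. We give a short, self-contained proof with no priority argument. The structure is defined outright, and each computable copy is handled afterwards by one application of the recursion theorem. The same proof gives every finite dimension $m\ge 2$.

## 1. Introduction

The *computable dimension* of a computable structure $\mathcal A$ is the number of its computable copies up to computable isomorphism. If this number is 1, then $\mathcal A$ is *computably categorical*. The *categoricity spectrum* $\operatorname{CatSpec}(\mathcal A)$ is the set of Turing degrees that compute an isomorphism from $\mathcal A$ onto each of its computable copies [4]. For a tree $T\subseteq\omega^{<\omega}$, let $[T]$ be its set of infinite paths.

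The following is the main theorem of [2].

**Theorem A (Csima–Rossegger).** *Let $T\subseteq\omega^{<\omega}$ be a computable tree with $[T]\neq\emptyset$, all of whose paths compute $\emptyset''$. There is a computable structure $\mathcal A$ of computable dimension 2 with*
$$\operatorname{CatSpec}(\mathcal A)=\{\mathbf d:\mathbf d\text{ computes a path through }T\}.$$
*If $[T]$ is a singleton, then $\mathcal A$ is rigid.*

The hypothesis $[T]\ne\emptyset$ is implicit in [2]. It is necessary because a categoricity spectrum is never empty.

### Previous work

Goncharov [5] constructed the first structures of finite computable dimension greater than 1. Cholak, Goncharov, Khoussainov and Shore [1] obtained such structures by adding a constant to a computably categorical structure.

Turetsky [7], using methods of Downey et al. [3], coded the paths through a computable tree, modulo $\emptyset''$, into the automorphisms of a computably categorical structure. His proof is a $\Pi^0_2$ priority construction with three kinds of strategy. The strategies for categoricity have outcomes
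$$\infty_\infty<\dots<\infty_1<\infty_0<\dots<1<0 .$$
Csima and Rossegger add a fourth kind of strategy to code $\emptyset''$. They compare the two priority trees and refer to [7] for the categoricity strategies and their verification. To my knowledge, this combination of [2] and [7] is the only previous proof of Theorem A.

### What is new

The contribution of this paper is a proof with no priority construction. Beyond the definitions, it uses only the recursion theorem and the $\Pi^0_2$-completeness of $\{e:W_e\text{ is infinite}\}$. It gives the following statement at no extra cost.

**Theorem B.** *Let $T\subseteq\omega^{<\omega}$ be a computable tree with $[T]\ne\emptyset$, and let $2\le m<\omega$. There is a computable structure $\mathcal A$ of computable dimension $m$ with*
$$\operatorname{CatSpec}(\mathcal A)=\{\mathbf d\ge\mathbf 0'':\mathbf d\text{ computes a path through }T\}.$$
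*It is rigid if and only if $[T]$ is a singleton.*

Theorem A follows by taking $m=2$, since its hypothesis makes the condition $\mathbf d\ge \mathbf 0''$ redundant.

Two changes account for the simplification.

1. **The sorts of the structure are indexed by guesses at the fixed function $e\mapsto|W_e|$.** The definition of the structure therefore does not refer to its possible copies. Given a copy, the recursion theorem supplies a coordinate $e$ that controls it. The same function codes $\emptyset''$, so no separate coding is needed.

2. **A whole level of $T$ is placed in each sort.** The sorts that an automorphism can move then lie along a single branch, and the finitely many sorts missed by the recursion-theorem argument can be filled in by a formula. In [7], a movable sort may have infinitely many movable successors, and the corresponding step uses the outcomes $\infty_k$ and $\infty_\infty$.

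Several ingredients are borrowed. Coding paths by an inverse system of groups on the levels of a tree is due to Makkai and Morozov; see [6, §3]. From Turetsky [7] we take the tree of linked groups, the c.e. labels that single out zero elements, the device of staying two labels ahead, and the final naming of a constant.

## 2. The structure

Fix $T$ and $m$ as in Theorem B.

### Guesses

Let $(W_e)$ be the standard list of c.e. sets, and let $W_{e,k}$ be the finite part of $W_e$ enumerated by stage $k$. Put $\Omega=\omega\cup\{\infty\}$ and define
$$h:\omega\to\Omega,\qquad h(e)=|W_e|.$$
Then $h\equiv_T\emptyset''$. Indeed, $h$ decides which $W_e$ are infinite, while $\emptyset''$ decides this and also finds the size of each finite $W_e$.

A *guess* is a string $\tau\in\Omega^{<\omega}$. It is *true* if it is an initial segment of $h$, and *false* otherwise. We write $\tau j$ for $\tau$ followed by $j\in\Omega$. For $k\in\omega$, call $\tau$ *$k$-plausible* if
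$$|W_{e,k}|\le\tau(e)\quad\text{and}\quad\min(\tau(e),k)\le|W_e|\qquad\text{for all }e<|\tau|.$$
This is a c.e. property of $(\tau,k)$.

**Lemma 1.**

(a) *A true guess is $k$-plausible for every $k$.*

(b) *If $h(e)=k<\tau(e)$ for some $e<|\tau|$, then $\tau$ is not $(k+1)$-plausible.*

(c) *From a true guess $\rho$ and a guess $\tau$ incomparable with $\rho$, one can compute a $k$ such that $\tau$ is not $k$-plausible. In particular, such a $k$ exists for every false $\tau$.*

*Proof.* Parts (a) and (b) are immediate from the definition. For (c), find $e$ with $\tau(e)\ne\rho(e)=h(e)$. If $\tau(e)>\rho(e)$, take $k=\rho(e)+1$ and use (b). If $\tau(e)<\rho(e)$, search for $k$ with $|W_{e,k}|>\tau(e)$. ∎

### Groups

Let $V_n$ be the group of finite formal sums of nodes of $T$ of length $n$, with coefficients in $\mathbb Z/m$. Let $p:V_{n+1}\to V_n$ be the homomorphism that sends each node to its immediate predecessor.

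Let $G_n$ be the group of functions $x:\Omega\to V_n$ with finite support. Define a homomorphism
$$\partial:G_{n+1}\to V_n,\qquad \partial y=p\Big(\sum_{j\in\Omega}y(j)\Big).$$
Elements of these groups are coded as finite objects, so all these operations are computable.

### Definition of $\mathcal S$

The structure $\mathcal S$ has two kinds of element:

- a *point* $(\tau,x)$ for each guess $\tau$ and each $x\in G_{|\tau|}$;
- a *tag* $(\tau,x,k)$ for each point $(\tau,x)$ and each $k\in\omega$ such that **$x=0$ or $\tau$ is $k$-plausible**.

It has the following binary relations:

- $A_{\tau,z}$, for each guess $\tau$ and $z\in G_{|\tau|}$, relates each point $(\tau,x)$ to $(\tau,x+z)$;
- $P$ relates the point $(\tau,x)$ to the point $(\tau j,y)$ when $x(j)=\partial y$;
- $L_k$, for each $k\in\omega$, relates the point $(\tau,x)$ to the tag $(\tau,x,k)$ when that tag exists.

No other pairs are related. The universe is an infinite c.e. set on which the relations are uniformly decidable. Identifying it with $\omega$ by a computable enumeration without repetitions makes $\mathcal S$ a computable structure.

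In any copy of $\mathcal S$, say that $a$ is a *point of sort $\tau$* if $A_{\tau,0}(a,a)$. Say that $a$ *has label $k$* if $\exists t\,L_k(a,t)$. In a computable copy, the first property is decidable and the second is c.e., uniformly in $\tau$ and $k$.

The point $0_\tau=(\tau,0)$ has every label. By Lemma 1(a), so does every point whose sort is a true guess. On the other hand:

> $(*)$ If $\tau$ is not $k$-plausible, then $0_\tau$ is the only point of sort $\tau$ with label $k$.

### Frames

A *frame* in a copy $\mathcal M$ of $\mathcal S$ is a family $(a_\tau)$, indexed by all guesses, such that:

- $a_\tau$ is a point of sort $\tau$ and has every label;
- $P(a_\tau,a_{\tau j})$ holds for all $\tau$ and $j$.

By $(*)$ and Lemma 1, a family of points $(\tau,z_\tau)$ is a frame in $\mathcal S$ itself exactly when
$$z_\tau=0\ \text{ for all false }\tau,\qquad z_\tau(j)=\partial z_{\tau j}\ \text{ for all }\tau,j.\tag{1}$$
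In particular, $(0_\tau)$ is a frame.

**Lemma 2.** *Let $\mathcal M$ be a computable copy of $\mathcal S$. The map $F\mapsto(F(0_\tau))_\tau$ is a bijection from the isomorphisms $\mathcal S\to\mathcal M$ onto the frames in $\mathcal M$, and it preserves Turing degree.*

*Proof.* An isomorphism $F$ carries $(0_\tau)$ to a frame, which $F$ computes. Conversely, this frame determines and computes $F$. Indeed, $F(\tau,x)$ is the unique $a$ with $A_{\tau,x}(F(0_\tau),a)$, and $F(\tau,x,k)$ is the unique $t$ with $L_k(F(\tau,x),t)$.

To prove surjectivity, we may compose with a fixed isomorphism and assume $\mathcal M=\mathcal S$. Given $(z_\tau)$ satisfying (1), consider the map
$$(\tau,x)\mapsto(\tau,x+z_\tau),\qquad(\tau,x,k)\mapsto(\tau,x+z_\tau,k).\tag{2}$$
For false $\tau$ this is the identity, and for true $\tau$ all the tags $(\tau,x,k)$ exist. So (2) permutes the universe and respects each $L_k$. It respects each $A_{\tau,z}$ because the groups are abelian. It respects $P$ because, by (1),
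$$x(j)=\partial y\iff(x+z_\tau)(j)=\partial(y+z_{\tau j}).$$
Thus (2) is an automorphism, and it sends $0_\tau$ to $(\tau,z_\tau)$. ∎

## 3. Computable categoricity

**Lemma 3.** *$\mathcal S$ is computably categorical.*

*Proof.* Let $\mathcal M$ be a computable copy. By Lemma 2, it suffices to find a computable frame $(b_\tau)$ in $\mathcal M$. Fix an isomorphism $g:\mathcal S\to\mathcal M$, not necessarily computable, and put $o_\tau=g(0_\tau)$. Then $(o_\tau)$ is a frame in $\mathcal M$.

**A search in $\mathcal M$.** Given $e$, list the set
$$C_e=\{\tau:|\tau|>e\text{ and }\tau(e)=\infty\}$$
effectively and without repetition as $\tau_0,\tau_1,\dots$. Run the following rounds for $k=0,1,2,\dots$ in turn.

> *Round $k$.* The points $a_{\tau_0},\dots,a_{\tau_{k-1}}$ have already been chosen. Search in $\mathcal M$ for a point $a_{\tau_k}$ of sort $\tau_k$ such that:
>
> - each of $a_{\tau_0},\dots,a_{\tau_k}$ has all the labels $0,\dots,k+2$;
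> - $P(a_\tau,a_{\tau j})$ holds whenever $\tau$ and $\tau j$ are both among $\tau_0,\dots,\tau_k$.
>
> When such a point is found, choose it permanently, output $k$, and end the round.

The conditions are c.e., so a dovetailed search finds a suitable point if one exists. The set of outputs is c.e. uniformly in $e$. By the recursion theorem, fix $e$ for which this set is $W_e$.

**Every round ends.** Suppose that round $k$ begins and never ends. Then $h(e)=|W_e|=k$. By Lemma 1(b) and $(*)$, for each $\tau\in C_e$ the only point of $\mathcal M$ of sort $\tau$ with label $k+1$ is $o_\tau$.

Each $a_{\tau_i}$ with $i<k$ was seen to have label $k+1$ in round $k-1$. Hence $a_{\tau_i}=o_{\tau_i}$ for all $i<k$. Since $(o_\tau)$ is a frame, the point $o_{\tau_k}$ satisfies the conditions of round $k$. So the round ends, a contradiction.

It follows that $h(e)=\infty$ and that $(a_\tau)_{\tau\in C_e}$ is computable. Each $a_\tau$ has every label, and $P(a_\tau,a_{\tau j})$ holds for all $\tau\in C_e$ and $j\in\Omega$.

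**The frame.** Let $\rho=h{\upharpoonright}(e+1)$, so that $\rho\in C_e$. Define $b_\tau$ according to the position of $\tau$ relative to this fixed finite string.

1. If $\tau\supseteq\rho$, put $b_\tau=a_\tau$.

2. If $\tau$ is incomparable with $\rho$, put $b_\tau=o_\tau$. This point can be found effectively. Use Lemma 1(c) to compute $k$ such that $\tau$ is not $k$-plausible, and search for the unique point of sort $\tau$ with label $k$.

3. The remaining guesses are $\tau=h{\upharpoonright}n$ for $n=e,e-1,\dots,0$, which we treat in that order. When we reach $\tau$, every $b_{\tau j}$ is already defined. Write $b_{\tau j}=g(\tau j,y_j)$. By case 2, $y_j=0$ for all $j\ne h(n)$. So the function $x(j)=\partial y_j$ has finite support and belongs to $G_n$. Put $b_\tau=g(\tau,x)$.

Case 3 concerns only finitely many guesses, so $(b_\tau)$ is computable.

If $\tau$ falls under case 1 or case 2, then every $\tau j$ falls under the same case. The frame conditions at $\tau$ are therefore inherited from $(a_\tau)$ or from $(o_\tau)$. In case 3, the point $b_\tau$ has every label because $\tau$ is true, and $P(b_\tau,b_{\tau j})$ holds for all $j$ by the choice of $x$. Thus $(b_\tau)$ is a frame. ∎

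## 4. Automorphisms

A *thread* is a sequence $v=(v_n)_{n\in\omega}$ with $v_n\in V_n$ and $v_n=p(v_{n+1})$ for all $n$. Threads and paths are related as follows.

**(T1)** If $f\in[T]$ and $r\in\mathbb Z/m$, then $v_n=r\cdot(f{\upharpoonright}n)$ defines a thread computable from $f$.

**(T2)** Suppose that $v$ is a thread and a node $\sigma$ *occurs* in $v_n$, meaning that its coefficient is nonzero. Since $v_n=p(v_{n+1})$, some immediate successor of $\sigma$ occurs in $v_{n+1}$. Repeatedly taking the least such successor gives a $v$-computable path through $T$ extending $\sigma$. In particular, $v_i\ne0$ for all $i\ge n$.

For any sequence $v\in\prod_nV_n$, define $z^v_\tau\in G_{|\tau|}$ by
$$z^v_\tau(j)=\begin{cases}v_{|\tau|}&\text{if }\tau j\text{ is true},\\ 0&\text{otherwise.}\end{cases}$$

**Lemma 4.** *The automorphisms of $\mathcal S$ are exactly the maps $\alpha_v$ given by (2) with $z_\tau=z^v_\tau$, where $v$ is a thread. If $v\neq0$, then $\alpha_v\equiv_Tv\oplus h$.*

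*Proof.* By Lemma 2 and its proof, the automorphisms are the maps (2) for the solutions $z$ of (1). If $z$ is a solution and $\tau j$ is false, then $z_\tau(j)=\partial z_{\tau j}=0$. So $z=z^v$, where $v_n=z_{h\upharpoonright n}(h(n))$.

Now let $v\in\prod_nV_n$ be arbitrary. The first condition of (1) holds for $z^v$, since extensions of false guesses are false. The second reads $0=0$ when $\tau j$ is false, and it reads $v_n=p(v_{n+1})$ when $\tau j=h{\upharpoonright}(n+1)$. So $z^v$ solves (1) exactly when $v$ is a thread.

By Lemma 2, $\alpha_v\equiv_Tz^v\le_Tv\oplus h$. For the converse, suppose $v_n\ne0$. By (T2), for every $i\ge n$ the function $z^v_{h\upharpoonright i}$ is nonzero at exactly one argument. That argument is $h(i)$, and the value there is $v_i$. Starting from the finite data $h{\upharpoonright}n$ and $v_0,\dots,v_{n-1}$, we can therefore compute $h$ and $v$ from $z^v$ by recursion on $i$. ∎

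## 5. Proof of Theorem B

The only node of $T$ of length 0 is the empty string $\langle\rangle$, so we identify $V_0$ with $\mathbb Z/m$. For $r\in\mathbb Z/m$, let $c_r$ be the point $(\langle\rangle,x)$ where $x(h(0))=r$ and $x$ is zero elsewhere. For every thread $v$,
$$\alpha_v(c_r)=c_{r+v_0}.$$
Since $[T]\ne\emptyset$, Lemma 4 and (T1) show that the orbit of $c_0$ is exactly $\{c_r:r\in\mathbb Z/m\}$.

Let $\mathcal A_r=(\mathcal S,c_r)$ be the expansion of $\mathcal S$ by one constant naming $c_r$. These are isomorphic computable structures. Put $\mathcal A=\mathcal A_0$.

**Every computable copy of $\mathcal A$ is computably isomorphic to some $\mathcal A_r$.** Let $(\mathcal M,c)$ be such a copy. By Lemma 3 there is a computable isomorphism $F:\mathcal S\to\mathcal M$. The point $F^{-1}(c)$ lies in the orbit of $c_0$, so it equals some $c_r$. Then $F$ is an isomorphism $\mathcal A_r\to(\mathcal M,c)$.

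**For $r\ne s$, a degree computes an isomorphism $\mathcal A_r\to\mathcal A_s$ if and only if it computes both $\emptyset''$ and a path through $T$.** Such an isomorphism is a map $\alpha_v$ with $v_0=s-r\ne0$. By Lemma 4 it computes $h\equiv_T\emptyset''$ and $v$, and by (T2) it then computes a path. Conversely, given $f\in[T]$, the thread $v_n=(s-r)\cdot(f{\upharpoonright}n)$ gives such an isomorphism $\alpha_v\le_Tf\oplus\emptyset''$.

In particular, no two of the $m$ structures $\mathcal A_r$ are computably isomorphic. The two statements together show that $\mathcal A$ has computable dimension $m$ and that
$$\operatorname{CatSpec}(\mathcal A)=\{\mathbf d\ge\mathbf 0'':\mathbf d\text{ computes a path through }T\}.$$

**Rigidity.** The automorphisms of $\mathcal A$ are the maps $\alpha_v$ with $v_0=0$.

Suppose $[T]=\{f\}$, and let $v$ be a thread. By (T2), only $f{\upharpoonright}n$ can occur in $v_n$. Its coefficient is independent of $n$, because $v_n=p(v_{n+1})$. So $v_0=0$ implies $v=0$, and $\mathcal A$ is rigid.

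If instead $f$ and $f'$ are distinct paths, then the formal differences $v_n=(f{\upharpoonright}n)-(f'{\upharpoonright}n)$ form a nonzero thread with $v_0=0$. So $\mathcal A$ is not rigid.

This proves Theorem B, and with it Theorem A. ∎

**Remark.** Taking $T$ to be a single computable branch gives a priority-free proof of the results of [5] and [1] quoted in the introduction. For every finite $m\ge2$, there is a computably categorical structure whose expansion by one constant has computable dimension $m$.
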